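\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\la{\lambda}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\g{\mathcal G}
\def\p{\mathcal P}
\def\ep{\epsilon}
\def\Mac{V_{\mathrm{Mac}}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A common generalization of Macdonald polynomials and ribbon functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a family of symmetric functions which has both products of Macdonald polynomials and the ribbon functions of Lascoux, Leclerc and Thibon as limits. The functions are sums over tuples of tableaux, arise from a representation of a Heisenberg algebra, and satisfy Pieri and Cauchy identities. This answers a question of Lam. Conversely, we prove that every connected, nondegenerate action of a Heisenberg algebra on tuples of partitions by horizontal strips produces this family. We also show that the factors of the tensor power which Lam proposed to deform cannot be made to interact unless the action is first twisted by $t/q$.
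\end{abstract}
\maketitle

\section{Introduction}

Macdonald polynomials and ribbon functions extend the Schur functions in two different directions. The Macdonald polynomial $Q_\la(X;q,t)$ gives each Young tableau $T$ a rational weight $\varphi_T(q,t)$; see~\cite{Mac}. A ribbon function, or LLT polynomial~\cite{LLT}, is a sum over $n$-tuples of Young tableaux, weighted by a statistic which records how the tableaux interact.

Lam~\cite{Lam} showed that both families come from representations of Heisenberg algebras, and that this accounts for their Pieri and Cauchy identities. He asked whether the two can be combined by deforming the $n$-th tensor power of the Macdonald representation $\Mac$ \cite[Section~8.5]{Lam}. He also raised the broader problem of finding which representations lead to interesting symmetric functions. In this article we answer the first question. We also solve the second problem for nondegenerate representations whose tableaux are tuples of Young tableaux.

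\medskip

The new functions are easy to write down. Give the cell $b$ in row $r$ and column $s$ of the $i$-th diagram the weight $z_b=u_it^{r-1}q^{1-s}$, where $u_1,\ldots,u_n$ are parameters. Put
\begin{equation}\label{eq:f}
f(z)=\frac{(1-qz)(1-vz)}{(1-z)(1-tz)},\qquad v=t/q.
\end{equation}
For an $n$-tuple $\la/\mu$ of skew shapes we set
\begin{equation}\label{eq:def}
\g_{\la/\mu}(X)=\sum_{T=(T_1,\ldots,T_n)}x^T\,\prod_{i=1}^n\varphi_{T_i}\prod_{T(b)<T(c)}f(z_b/z_c),
\end{equation}
where the last product is over cells $b,c$ in different diagrams. We prove the following.
\begin{enumerate}
\item The $\g_{\la/\mu}$ are symmetric. They satisfy Pieri and Cauchy identities for the Heisenberg algebra with parameters
\[
a_k=\frac{1-t^k}{1-q^k}\cdot\frac{1-v^{nk}}{1-v^k},
\]
the product of the Macdonald parameter and the ribbon parameter.
\item When $u_i/u_{i+1}\to0$ they become products of skew Macdonald polynomials. When the $u_i$ are suitable monomials in $q$ and $t$ they become multiples of single skew Macdonald polynomials.
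\item When $q,t\to0$ with $v$ fixed, and the $u_i$ are fractional powers of $q$, they become ribbon functions in $v$. Every ribbon function arises in this way.
\end{enumerate}
Thus a ribbon function is a limit of a disconnected skew Macdonald polynomial, continued rationally in the distances between its components.

\medskip

Our second main result is a converse (Theorem~\ref{thm:converse}). Suppose that a Heisenberg algebra, with arbitrary parameters, acts on $n$-tuples of partitions by adding and removing horizontal strips with arbitrary non-zero weights. Suppose also that the $n$ components interact, and that a condition of general position holds. Then the resulting functions are given by~(\ref{eq:def}), except that $q$ may be replaced by $t/q$ in some components. In particular Macdonald's weights are forced. The proof attaches a point of the projective plane to each pair of cells. Symmetry of the generating functions puts these points on a cubic curve, and the Cauchy identity makes the curve singular.

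Our third result concerns the exact form of Lam's question. The limit in item (2) is the tensor power $\Mac^{\otimes n}$ with the lowering operators of the $i$-th factor twisted by $v^{i-1}$. The twist only rescales the symmetric functions, but it cannot be avoided. The untwisted action has no deformation by horizontal strips in which the factors interact (Theorem~\ref{thm:rigid}).

\medskip

Several ingredients have appeared in other forms. Heisenberg algebras act on tensor products of Fock modules of quantum toroidal $\mathfrak{gl}_1$; see Feigin, Feigin, Jimbo, Miwa and Mukhin~\cite{FFJMM}, and Bershtein, Feigin and Merzon~\cite{BFM} for factors of different types. Our representation is modelled on these, and we do not claim it as a new module. Its weights for a single cell are those in the Pieri rule of Bourgine, Cassia and Stoyan~\cite{BCS}. We construct it directly from Macdonald's difference operators. Products over pairs of cells are familiar from the shuffle algebra~\cite{FHHSY}, which Garbali and Gunna~\cite{GG} use to compute skew Macdonald polynomials. Limits like that in item (3) are used in enumerative geometry by Nekrasov and Okounkov~\cite{NO}. For $n=1$, Kerov~\cite{Ker} characterized Macdonald polynomials within a class of orthogonal bases.

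Other links between the two families are known. Haglund, Haiman and Loehr~\cite{HHL} expand modified Macdonald polynomials in ribbon functions, and Negu\c{t}~\cite{Neg} finds ribbon functions in the Pieri rules for stable bases of Hilbert schemes. To our knowledge the limit in item (3), the converse and the obstruction to deformation are new.

\medskip

Section~\ref{sec:review} fixes notation. In Section~\ref{sec:def} we define our functions and operators, and in Section~\ref{sec:heis} we prove the Heisenberg relations. Section~\ref{sec:pieri} contains the Pieri and Cauchy identities, and Section~\ref{sec:converse} the converse. In Section~\ref{sec:examples} we obtain skew Macdonald polynomials and ribbon functions as examples, and study deformations of tensor products.

\section{Macdonald polynomials and ribbon functions}\label{sec:review}

Let $K$ be a field of characteristic $0$ and let $a_1,a_2,\ldots\in K$ be non-zero. By \cite[Section~6]{Lam}, a representation of the Heisenberg algebra $H[a_k]$ amounts to two series of operators $U(x)=1+\sum_{k>0}U_kx^k$ and $D(y)=1+\sum_{k>0}D_ky^k$ satisfying
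\begin{equation}\label{eq:heis}
[U_k,U_l]=[D_k,D_l]=0,\qquad D(y)U(x)=\Pi(xy)\,U(x)D(y),
\end{equation}
where $\Pi(w)=\exp\sum_k a_kw^k/k$. Given a distinguished basis, declared orthonormal, one obtains symmetric functions
\[
F_{\la/\mu}=\ip{\cdots U(x_2)U(x_1)\mu,\la},\qquad
G_{\la/\mu}=\ip{\cdots D(x_2)D(x_1)\la,\mu}.
\]

Our basis will always be the set $\p^n$ of $n$-tuples $\la=(\la^1,\ldots,\la^n)$ of partitions. We regard $\la$ as a finite order ideal of {\it cells} in the disjoint union of $n$ quadrants, called {\it components}, drawn in English notation. A {\it shape} is a set of cells of the form $\la/\mu$. It is a {\it horizontal strip} if no column of any component contains two of its cells. A {\it tableau} $T$ is an $n$-tuple of semistandard tableaux, or equivalently a chain of horizontal strips, and $x^T=\prod_bx_{T(b)}$.

For a cell $c$ of a partition $\la$, with arm-length $a$ and leg-length $l$, let
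\[
b_\la(c)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l},
\]
and let $b_\la(c)=1$ for $c\notin\la$. Put $b_\la=\prod_cb_\la(c)$. For a horizontal strip, $\varphi_{\la/\mu}$ is the product of $b_\la(c)/b_\mu(c)$ over the cells in the columns meeting $\la/\mu$, and $\psi_{\la/\mu}=\varphi_{\la/\mu}b_\mu/b_\la$; see \cite[VI.6]{Mac}. We write $\varphi_T$ for the product over the strips of $T$. The representation $\Mac$ has basis $\p$, and $U_k$ and $D_k$ add and remove horizontal strips of size $k$ with weights $\varphi$ and $\psi$. It has $a_k=(1-t^k)/(1-q^k)$ and $F_{\la/\mu}=Q_{\la/\mu}$.

Now fix integers $\sigma_1,\ldots,\sigma_n$ which are distinct modulo $n$. For the cell $b$ in row $r$ and column $s$ of component $i$, put $\sigma(b)=n(s-r)+\sigma_i$. An {\it inversion} of $T$ is a pair of cells with $T(b)<T(c)$ and $0<\sigma(b)-\sigma(c)<n$. The {\it ribbon function} is
\[
\mathrm{LLT}_{\la/\mu}(X;v)=\sum_Tv^{\mathrm{inv}(T)}x^T.
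\]
Up to normalization these are exactly the generating functions for $n$-ribbon tableaux of~\cite{LLT}; see \cite[Section~5]{HHLRU}.

\section{Symmetric functions from tuples of partitions}\label{sec:def}

Let $K=\Q(q,t,u_1,\ldots,u_n)$. The function $f$ of~(\ref{eq:f}) is symmetric in $q$ and $v$, and
\begin{equation}\label{eq:fsym}
f(0)=f(\infty)=1,\qquad f(1/z)=f(z/t).
\end{equation}
For each $i$ choose $q_i\in\{q,v\}$ and put $v_i=t/q_i$. The main case is $q_1=\cdots=q_n=q$; the other choices are needed for the converse. The cell $b$ in row $r$ and column $s$ of component $i$ has weight $z_b=u_it^{r-1}q_i^{1-s}$.

\begin{definition}
For $\mu\subset\la$ in $\p^n$, the function $\g_{\la/\mu}$ is given by~(\ref{eq:def}), with $\varphi_{T_i}=\varphi_{T_i}(q_i,t)$.
\end{definition}

\begin{example}
Let $\la=((1),(1))$ and $q_1=q_2=q$. Then
\[
\g_\la=\Bigl(\frac{1-t}{1-q}\Bigr)^2\Bigl(m_2+\bigl(f(u_1/u_2)+f(u_2/u_1)\bigr)m_{11}\Bigr).
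\]
This tends to $Q_1^2$ as $u_1/u_2\to0$. If $u_1/u_2=q^{1/2}$ and $q\to0$ with $v$ fixed, it tends to $s_2+vs_{11}$.
\end{example}

Order the columns $\gamma=(i,s)$ lexicographically. For $\mu\in\p^n$ let $\xi_\gamma=\xi_\gamma(\mu)$ be the weight of the highest cell of $\gamma$ outside $\mu$. If $\la/\mu$ is a horizontal strip occupying the set of columns $I$, define
\begin{equation}\label{eq:weights}
\Phi_{\la/\mu}=\prod_{\substack{\gamma\in I,\ \delta\notin I\\ \delta>\gamma}}f(\xi_\gamma/\xi_\delta),\qquad
\Psi_{\la/\mu}=\prod_{\substack{\gamma\in I,\ \delta\notin I\\ \delta<\gamma}}f(\xi_\gamma/\xi_\delta).
\end{equation}
The infinite products telescope. Indeed $f(z/u_j)=g_j(z)/g_j(q_jz)$, where
\[
g_j(z)=\frac{1-v_jz/u_j}{1-z/u_j},
\]
so we interpret $\prod_{s>m}f(zq_j^{s-1}/u_j)$ as $g_j(q_j^mz)$. This is the true value when $|q|,|v|<1$. Let $V(u)$ be the vector space with basis $\p^n$ and operators
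\[
U_k\mu=\sum_\la\Phi_{\la/\mu}\,\la,\qquad D_k\la=\sum_\mu\Psi_{\la/\mu}\,\mu,
\]
the sums being over horizontal strips of size $k$. The next two lemmas relate these operators to $\g_{\la/\mu}$.

\begin{lemma}\label{lem:one}
The factors of~(\ref{eq:weights}) with $\gamma$ and $\delta$ both in component $i$ multiply to $\varphi_{\la^i/\mu^i}(q_i,t)$ and $\psi_{\la^i/\mu^i}(q_i,t)$ respectively.
\end{lemma}
\begin{proof}
We may take $n=1$ and $q_1=q$. By telescoping, $b_\la(c)=\prod_{e>a}f(q^et^l)$. Hence
\[
\prod_{c\in\gamma}b_\la(c)=\prod_{\delta>\gamma}\ \prod_{0\le l<\la'_\gamma-\la'_\delta}f(q^{\delta-\gamma}t^l).
\]
In passing from $\mu$ to $\la$, a pair $\gamma<\delta$ gains the factor $f(\xi_\gamma/\xi_\delta)$ if only $\gamma$ lies in $I$. It loses the factor $f(\xi_\gamma/t\xi_\delta)=f(\xi_\delta/\xi_\gamma)$ if only $\delta$ lies in $I$. The gains multiply to $\varphi_{\la/\mu}$, so the losses multiply to $\psi_{\la/\mu}$.
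\end{proof}

Let $T$ be a tableau of shape $S=\la/\mu$ and let $\gamma\ne\delta$ be columns. Write $W_{\gamma\delta}(T)$ for the product of the factors $f(\xi_\gamma/\xi_\delta)$ over the strips of $T$ which meet $\gamma$ but not $\delta$.

\begin{lemma}\label{lem:two}
Suppose that $f(z_b/z_c)$ and $f(z_c/z_b)$ are finite and non-zero for $b\in S\cap\gamma$ and $c\in S\cap\delta$. Then
\[
W_{\gamma\delta}(T)=\prod_{b\in S\cap\gamma}\frac{f(z_b/\xi_\delta(\mu))}{\prod_{c\in S\cap\delta}f(z_b/z_c)}\cdot\prod_{T(b)<T(c)}f(z_b/z_c),
\]
where the last product is over pairs with one cell in each of the two columns.
\end{lemma}
\begin{proof}
By~(\ref{eq:fsym}), adding a cell $c$ to $\delta$ multiplies $f(z_b/\xi_\delta)$ by $f(z_c/z_b)/f(z_b/z_c)$. So the strip containing $b\in\gamma$ contributes
\[
f(z_b/\xi_\delta(\mu))\prod_{T(c)<T(b)}f(z_c/z_b)\prod_{T(c)\le T(b)}f(z_b/z_c)^{-1},
\]
with $c$ running over $S\cap\delta$. This expression equals $1$, as it should, when the strip meets $\delta$. Now multiply over $b$.
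\end{proof}

\section{The action of the Heisenberg algebra}\label{sec:heis}

\begin{theorem}\label{thm:heis}
The operators $U_k$ and $D_k$ on $V(u)$ satisfy~(\ref{eq:heis}) with
\[
\Pi(w)=\prod_{i=1}^n\frac{(tv_1\cdots v_{i-1}w;q_i)_\infty}{(v_1\cdots v_{i-1}w;q_i)_\infty},\qquad
a_k=\frac{(1-t^k)\bigl(1-(v_1\cdots v_n)^k\bigr)}{(1-q^k)(1-v^k)}.
\]
\end{theorem}

We first treat finitely many columns. Let $\xi^0_1,\ldots,\xi^0_N$ be indeterminates, and for $h\in\Z^N$ put $\xi_\gamma=t^{h_\gamma}\xi^0_\gamma$. Define $\Phi_I(h)$ and $\Psi_I(h)$ by~(\ref{eq:weights}). They are the weights of the steps $h\to h+1_I$ and $h+1_I\to h$, where $1_I$ is the indicator vector of $I$. Summing over $|I|=k$ gives operators $U_k$ and $D_k$ on the span of $\Z^N$.

\begin{lemma}\label{lem:finite}
On the span of $\Z^N$, all the operators $U_k$ and $D_l$ commute.
\end{lemma}
\begin{proof}
Let $\rho(z)=(q-z)/(1-z)$ and $A_I(h)=\prod_{\gamma\in I,\delta\notin I}\rho(\xi_\delta/\xi_\gamma)$. Up to scalars, the $A_I$ are the coefficients of Macdonald's commuting difference operators \cite[VI.3--4]{Mac}, with $q$ and $t$ exchanged. They are invariant under shifting all $h_\gamma$ by $1$. Therefore the operators
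\[
h\mapsto\sum_{|I|=k}A_I(h)\,(h+1_I),\qquad h\mapsto\sum_{|I|=l}A_{I^c}(h)\,(h-1_I)
\]
all commute. Choose a non-zero function $\theta$ on the possible ratios $\xi_\gamma/\xi_\delta$ with $\theta(tz)=\rho(tz)\theta(z)$, and put
\[
\Theta(h)=q^{-\sum_\gamma(N-\gamma)h_\gamma}\prod_{\gamma<\delta}\theta(\xi_\gamma/\xi_\delta).
\]
Since $qf(z)=\rho(1/z)\rho(tz)$, we have for $|I|=k$
\begin{align*}
\Phi_I(h)&=q^{\binom k2}A_I(h)\,\Theta(h+1_I)/\Theta(h),\\
\Phi_I(h)\Psi_I(h)&=q^{-k(N-k)}A_I(h)A_{I^c}(h+1_I).
\end{align*}
So $U_k$ and $D_l$ are scalar multiples of the conjugates by $\Theta$ of the operators above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
We may take $q,t,u_i$ to be algebraically independent complex numbers with $|q|,|v|<1$. Keep the first $M_i=M^{n+1-i}$ columns of component $i$, and set $\xi^0_{(i,s)}=u_iq_i^{1-s}$ in Lemma~\ref{lem:finite}. No denominator vanishes, because $\xi_\gamma/\xi_\delta$ is never a power of $t$.

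Call $h$ {\it dominant} if it weakly decreases along each component. Consider a step from a non-dominant vector to a dominant one. It equalizes two adjacent columns of some component $i$, by raising the left one or lowering the right one. Its weight contains $f(1/v_i)=0$ in the first case and $f(1/q_i)=0$ in the second. Hence the operators still commute when only dominant vectors are kept.

Now let $M\to\infty$. The weights of steps between elements of $\p^n$ converge to~(\ref{eq:weights}), which gives $[U_k,U_l]=[D_k,D_l]=0$. Next fix $\mu,\nu\in\p^n$ and consider the equality $\ip{D_lU_k\mu,\nu}=\ip{U_kD_l\mu,\nu}$ for the truncated operators. The left side converges to its value on $V(u)$. On the right side, an intermediate vector consists of some $\kappa\in\p^n$ together with a set $L$ of columns of height $-1$. The set $L$ consists of the last $m_i$ columns of each component $i$, for some $m_i\geq0$.

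The factors $f(\xi_\gamma/\xi_\delta)$ with $\gamma\notin L$ converge to $\Psi_{\mu/\kappa}\Phi_{\nu/\kappa}$. Let $\gamma\in L$ lie in component $i$, so that $\xi_\gamma=u_it^{-1}q_i^{m_i-M_i-s}$ with $0\le s<m_i$. Apart from a bounded number of factors tending to $1$, it contributes
\[
\prod_{\delta\notin L}f(\xi_\gamma/\xi^0_\delta)=\prod_{j=1}^n\frac{g_j(\xi_\gamma)}{g_j(q_j^{M_j-m_j}\xi_\gamma)}.
\]
The $j$-th factor tends to $v_j$ if $j<i$, to $1$ if $j>i$, and to $(1-tq_i^s)/(1-q_i^{s+1})$ if $j=i$. Summing over $L$ we obtain
\[
D(y)U(x)=U(x)D(y)\prod_{i=1}^n\sum_{m\ge0}\frac{(t;q_i)_m}{(q_i;q_i)_m}(v_1\cdots v_{i-1}xy)^m.
\]
The $q$-binomial theorem gives $\Pi$. Finally, the sum $a_k=\sum_i(v_1\cdots v_{i-1})^k(1-t^k)/(1-q_i^k)$ telescopes to the stated value.
\end{proof}

\section{Pieri and Cauchy identities}\label{sec:pieri}

For $\la\in\p^n$ and $i\ne j$ put
\[
\Gamma_{ij}(\la)=\prod_{b\in\la^i}\frac{g_j(z_b)}{\prod_{c\in\la^j}f(z_b/z_c)}.
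\]
Define symmetric functions $\tilde h_k$ by $\sum_k\tilde h_kw^k=\prod_j\Pi(x_jw)$.

\begin{theorem}\label{thm:pieri}
The functions $F_{\la/\mu}$ and $G_{\la/\mu}$ of $V(u)$ are non-zero scalar multiples of $\g_{\la/\mu}$. In particular $\g_{\la/\mu}$ is symmetric. We have the Pieri rule
\[
\tilde h_k\,\g_\mu=\sum_\la\Psi_{\la/\mu}\prod_{i<j}\frac{\Gamma_{ij}(\la)}{\Gamma_{ij}(\mu)}\ \g_\la,
\]
summed over horizontal strips $\la/\mu$ of size $k$, and the Cauchy identity
\[
\sum_{\la\in\p^n}\frac{\prod_{i\ne j}\Gamma_{ij}(\la)}{\prod_ib_{\la^i}(q_i,t)}\ \g_\la(X)\g_\la(Y)=\prod_{j,k}\Pi(x_jy_k).
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:one} to pairs of columns in one component, and Lemma~\ref{lem:two} to all other pairs. This proves the first claim, one tableau at a time. For $\mu=\emptyset$ it gives
\begin{equation}\label{eq:FG}
F_\la=\g_\la\prod_{i<j}\Gamma_{ij}(\la),\qquad G_\la=\g_\la\prod_{i>j}\Gamma_{ij}(\la)\prod_ib_{\la^i}(q_i,t)^{-1}.
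\end{equation}
By Theorem~\ref{thm:heis} and \cite[Section~6]{Lam}, we have $\tilde h_kF_\mu=\sum_\la\ip{D_k\la,\mu}F_\la$ and $\sum_\la F_\la(X)G_\la(Y)=\prod\Pi(x_jy_k)$. Now substitute~(\ref{eq:FG}).
\end{proof}

\section{A converse}\label{sec:converse}

A {\it tableau representation} is a representation of some $H[a_k]$ with basis $\p^n$, in which $\ip{U_k\mu,\la}$ and $\ip{D_k\la,\mu}$ are non-zero exactly when $A=\la/\mu$ is a horizontal strip of size $k$. We denote these two numbers by $w(\mu,A)$ and $\bar w(\mu,A)$. The {\it weight} $w_\mu(T)$ of a tableau built on $\mu$ is the product of $w$ over its strips.

\subsection{Pairs of cells}

\begin{lemma}\label{lem:local}
Up to a common factor, the weights $w_\mu(T)$ of the tableaux of a shape $S$ do not depend on $\mu$.
\end{lemma}
\begin{proof}
Let $A$ be a horizontal strip on $\mu$, and let $b\notin A$ be addable to $\mu$. The matrix entry of $D_1U_k=U_kD_1+a_1U_{k-1}$ from $\mu+b$ to $\mu+A$ reads
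\begin{equation}\label{eq:square}
w(\mu+b,A)\,\bar w(\mu+A,b)=w(\mu,A)\,\bar w(\mu,b).
\end{equation}
For $b\notin S$ it follows that $w_{\mu+b}(T)/w_\mu(T)=\bar w(\mu,b)/\bar w(\mu+S,b)$, which is independent of $T$. Every $\mu$ on which $S$ can be built is obtained from the smallest one by adding such cells.
\end{proof}

Call a set of cells {\it sparse} if any two of them are incomparable or form a domino. Finite sparse sets are shapes. For a sparse pair $\{b,c\}$, let $x_{bc}$ be the weight of the filling with $T(b)<T(c)$, and $k_{bc}$ that of the filling with $T(b)=T(c)$. A filling which is not a tableau has weight $0$. By Lemma~\ref{lem:local} we obtain a well defined point
\[
P_{bc}=[x_{bc}:x_{cb}:k_{bc}]\in\PP^2.
\]
We use coordinates $[x:y:k]$, and write $\iota$ for the involution exchanging $x$ and $y$. Thus $P_{cb}=\iota P_{bc}$. A domino $b<c$ has $P_{bc}=[1:0:\kappa]$, with $\kappa=0$ exactly when it is vertical. An incomparable pair has three non-zero coordinates. For $V(u)$, formulae (\ref{eq:fsym}) and~(\ref{eq:weights}) give
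\begin{equation}\label{eq:p}
P_{bc}=p(z_b/z_c),\qquad p(z)=[f(z):f(1/z):1].
\end{equation}
The map $p$ parametrizes a cubic curve with a node at $[1:1:1]$.

\begin{definition}
Two components {\it interact} if $x_{bc}\ne x_{cb}$ for some cell $b$ of one and some cell $c$ of the other. A tableau representation is {\it connected} if this relation makes the components into a connected graph. It is {\it nondegenerate} if the points $P_{bc}$ of the first component satisfy two conditions: no four of them with distinct displacements $b-c$ are collinear, and they do not all lie on a cuspidal cubic.
\end{definition}

Let $q,t\in K^\times$ be multiplicatively independent. Call $u\in(K^\times)^n$ {\it admissible} if $f(z_b/z_c)\ne0,\infty$ for all $b,c$ in different components. Then $V(u)$ specializes to a tableau representation over $K$, which is connected and nondegenerate by~(\ref{eq:p}).

\begin{theorem}\label{thm:converse}
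Let $V$ be a connected, nondegenerate tableau representation over an algebraically closed field $K$ of characteristic $0$. Then there are multiplicatively independent $q,t\in K^\times$, choices $q_i\in\{q,t/q\}$ and an admissible $u$ such that, after rescaling the basis, the operators $U_k$ of $V$ are those of $V(u)$. In particular each $F_{\la/\mu}$ is a scalar multiple of $\g_{\la/\mu}$.
\end{theorem}

We first record some identities valid in every tableau representation. Put $\pi(\mu,c)=w(\mu,c)\bar w(\mu,c)$. If $b\neq c$ are both addable to $\mu$, then~(\ref{eq:square}) gives
\begin{equation}\label{eq:pi}
\pi(\mu+b,c)/\pi(\mu,c)=x_{bc}/x_{cb}.
\end{equation}

The standard tableaux of a shape are connected by exchanges of consecutive entries, and any tableau can be standardized one strip at a time. So by Lemma~\ref{lem:local}, the weights of the tableaux of a sparse shape are proportional to
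\begin{equation}\label{eq:pair}
\prod_{T(b)<T(c)}x_{bc}\prod_{\{b,c\}:\,T(b)=T(c)}k_{bc}\ \prod_je\bigl(T^{-1}(j)\bigr).
\end{equation}
Here $e(A)\ne0$ depends only on the strip $A$, and $e(A)=1$ for $|A|\le2$. On a sparse triple, the relation $[U_1,U_2]=0$ now says that the cyclic sum of $k_{cd}(x_{bc}x_{bd}-x_{cb}x_{db})$ vanishes. This sum is a determinant, so
\begin{equation}\label{eq:line}
P_{bc},\ P_{cd},\ P_{db}\ \text{ are collinear.}
\end{equation}
If $b<b'$ is a domino with point $[1:0:\kappa]$, and $\ell$ is the linear form $k-\kappa(x+y)$, then~(\ref{eq:line}) for $\{b,b',c\}$ becomes
\begin{equation}\label{eq:domino}
\ell_{bc}\,x_{cb'}=\ell_{cb'}\,x_{bc}.
\end{equation}

Finally, within one component, let $B_{rs}$ be the set of cells in rows $\le r$ and columns $>s$, and $C_{rs}$ the set in rows $>r$ and columns $\le s$, where $r,s\geq1$. Each cell of $B_{rs}$ is incomparable with each cell of $C_{rs}$. Any two of the sets $B_{rs}$ have infinite intersection. Every cell except the corner lies in some $B_{rs}$ or $C_{rs}$, and the cell $(2,2)$ lies in one of each.

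\subsection{Cubic curves}

Let $K$ be algebraically closed, and let $E$ be an irreducible cubic whose equation is $\iota$-invariant. With $Y=x-y$ and suitable linear forms $X,Z$ in $x+y$ and $k$, its equation is
\[
Y^2Z=X^3+\alpha XZ^2+\beta Z^3.
\]
The smooth points form a group $E^\circ$ with origin $O=[1:-1:0]$ and negation $\iota$. Three distinct smooth points are collinear exactly when they sum to zero.

We use Chasles' theorem: if two cubics meet in exactly nine points, then any cubic through eight of them contains the ninth. Its application to a triangular grid in the next proof is classical; see \cite[Section~4]{GT}.

\begin{lemma}\label{lem:probe}
Let $B,C\subset E^\circ$ be infinite. Suppose that points $R_z,S_w\in\PP^2$ are given such that $R_z$, $S_w$ and $z-w$ are collinear for all $z\in B$ and $w\in C$. Then either all the $R_z$ and $S_w$ coincide, or there is $u\in E^\circ$ with $R_z=u-z$ and $S_w=w-u$ for all $z$ and $w$.
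\end{lemma}
\begin{proof}
For $z\in B$, consider the line through $R_z$ and $z-w$ as a rational function of $w$. These functions are not all equal, since no line contains four points of $E$. Intersecting two of them gives a rational map $S:E\dashrightarrow\PP^2$ with $S(w)=S_w$ for all but finitely many $w\in C$. Define $R$ similarly. By density, $R(z)$, $S(w)$ and $z-w$ are always collinear.

Suppose that $S$ has a constant value $S_0$. Then $R_z$ is collinear with $S_0$ and each of infinitely many points of $E$, so $R_z=S_0$. In turn $S_w=S_0$ for every $w$. The case of constant $R$ is the same, so assume that neither map is constant.

The line through $R(z)$, $S(w)$ and $z-w$ is then a dominant, hence generically finite, function of $(z,w)$. For general $z,w,h\in E^\circ$ and $|i|\le5$, put
\[
R^i=R(z+ih),\qquad S^i=S(w-ih),\qquad T^i=z-w-ih.
\]
These points are distinct. The points $R^i,S^j,T^l$ lie on a line when $i+j+l=0$, and these lines are distinct. For such a triple, take the nine points whose indices differ from $i,j,l$ respectively by at most $1$. Adding the even, or the odd, permutations of $(-1,0,1)$ to $(i,j,l)$ gives three lines covering them. So Chasles' theorem applies to these nine points.

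Choose a cubic through $R^2$ and eight of the points for $(0,0,0)$. Using in turn the triples
\[
(0,0,0),\ (1,-1,0),\ (1,0,-1),\ (0,-1,1),\ (0,1,-1),\ (-1,1,0),
\]
we see that it contains all points with index at most $2$ in absolute value. The triples $\pm(m,-1,1-m)$ and their cyclic shifts pass from $m$ to $m+1$. So this cubic contains the eleven points $T^i$ of $E$, and must equal $E$.

Thus $R$ and $S$ take values in $E$, and $R(z)+S(w)+z-w=0$. This gives $R(z)=u-z$ and $S(w)=w-u$ for a constant $u$. Finally, each $R_z$ lies on the line through $w-u$ and $z-w$ for infinitely many $w$, so $R_z=u-z$. The same argument applies to $S_w$.
\end{proof}

\begin{lemma}\label{lem:node}
Suppose that $E$ is not cuspidal. Let $T$ be a non-zero symmetric tensor in $W\otimes W$, where $W\subset K^3$ is the plane $x=y$. Suppose that for infinitely many $\tau\in E^\circ$, the tensor $T$ lies in the span of the $P\otimes P'$ with $P,P'\in E^\circ$ and $P-P'=\tau$. Then $E$ has a node $N$, and $T$ is a multiple of $N\otimes N$.
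\end{lemma}
\begin{proof}
Let a line of slope $m$ meet $E$ in $(X_0,Y_0)$, $(X_1,Y_1)$ and $(X_2,Y_2)$. Put $h=X_0^3+\alpha X_0+\beta$ and $h'=3X_0^2+\alpha$. The sum and product of $X_1-X_0$ and $X_2-X_0$ are $e_1=m^2-3X_0$ and $e_2=h'-2mY_0$. Eliminating $m$ gives
\[
Y_0\bigl((X_1-X_0)Y_2+(X_2-X_0)Y_1\bigr)=h'^2-12X_0h-3he_1-h'e_2.
\]
This relation is bilinear in the homogeneous coordinates of the last two points. Apply it to the collinear points $-\tau$, $P$, $-P'$, and evaluate on $T$. The terms involving $Y_1$ or $Y_2$ vanish. Let $T_0,T_1,T_2$ be the values on $T$ of $Z\otimes Z$, $X\otimes Z$ and $X\otimes X$. We get
\[
(\alpha^2-6\beta X_0-\alpha X_0^2)T_0-(4\alpha X_0+6\beta)T_1-(3X_0^2+\alpha)T_2=0
\]
for infinitely many $X_0$. Therefore
\[
3T_2=-\alpha T_0,\qquad 3\beta T_0+2\alpha T_1=0,\qquad 2\alpha^2T_0-9\beta T_1=0.
\]
As $T\ne0$, the determinant $4\alpha^3+27\beta^2$ vanishes. So $\alpha=-3r^2$ and $\beta=2r^3$ with $r\ne0$, and the node is $(r,0)$. The equations now give $T_1=rT_0$ and $T_2=r^2T_0$.
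\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Steps 1--3 take place in the first component. We write $b-c=(s,r)$ if $b$ is $s$ columns to the right of $c$ and $r$ rows above it. The displacements $\pm(s,r)$ with $s,r\ge2$ are called {\it far}.

\smallskip\noindent{\it Step 1: translation invariance.}
All horizontal dominoes have the same point. For neighbours in a row this is $[U_1,U_2]=0$ on a row of three cells. For the two rows of a $2\times2$ square, apply~(\ref{eq:domino}) to its two columns.

Let $b-c$ be far, and let $b',c'$ be the translates of $b,c$ one step to the right, or one step down. Applying~(\ref{eq:domino}) twice gives $\ell_{bc}/x_{bc}=\ell_{b'c'}/x_{b'c'}$, and likewise with $b$ and $c$ exchanged. Moreover $\ell_{bc}\ne0$, for otherwise the line $\ell=0$ would contain $P_{bc}$, $P_{cb}$, $P_{bb'}$ and $P_{b'b}$. Hence $P_{bc}=P_{b'c'}$, and we may write $P_m$ for the point with far displacement $m$.

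By~(\ref{eq:line}), three such points are collinear when their displacements sum to zero. Nondegeneracy then shows that the $P_m$ are distinct. Put $P_0=O$, which is collinear with $P_m$ and $P_{-m}$.

\smallskip\noindent{\it Step 2: the cubic.}
Let $g=(2,2)$. The $\iota$-invariant cubic forms make up a space of dimension $6$, and all vanish at $O$. So one of them defines a curve $E$ containing $P_{jg}$ for $|j|\le5$. For $j\ge6$ the array
\[
\begin{pmatrix}j&-1&1-j\\-2&3-j&j-1\\2-j&j-2&0\end{pmatrix}
\]
has distinct entries, and its rows and columns sum to zero. By nondegeneracy no row gives the same line as a column. Chasles' theorem and induction show that every $P_{jg}$ lies on $E$.

The curve $E$ is irreducible. Otherwise all but finitely many $P_{jg}$ would lie on a smooth conic, whereas they contain infinitely many disjoint collinear triples. Each $P_{jg}$ is a smooth point, being collinear with two others. We have $P_{ig}+P_{jg}=P_{(i+j)g}$ for distinct $i,j>0$, and hence $P_{jg}=jP_g$.

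For far $m$, apply Lemma~\ref{lem:probe} to the collinear points $P_{m-ig}$, $P_{jg-m}$ and $iP_g-jP_g$, using those $i$ and $j$ for which the displacements are far. It shows that $P_m\in E^\circ$. On the semigroup $\{(s,r):s,r\geq2\}$ we then have $P_m+P_{m'}=P_{m+m'}$ for $m\ne m'$. The case $m=m'$ follows by adding a third element. So $m\mapsto P_m$ extends to an injective homomorphism $\Z^2\to E^\circ$. Let $z_b\in E^\circ$ be the image of the cell $b$.

\smallskip\noindent{\it Step 3: the remaining pairs of the first component.}
Call a sparse pair {\it known} if $P_{bc}=z_b-z_c$. Suppose that there are two cells $d$ for which $\{b,d\}$ and $\{c,d\}$ are known, and that the four displacements $c-d$ and $d-b$ are distinct. Then~(\ref{eq:line}) gives two distinct lines containing both $P_{bc}$ and $z_b-z_c$, so $\{b,c\}$ is known.

If $b$ and $c$ both lie below the second row, or both to the right of the second column, we can take the cells $d$ far from both. By Step~1 this settles all dominoes too. For the other pairs, let $b$ be above and to the right of $c$, and use descending induction on the row of $b$ plus the column of $c$. If $b-c=(s,1)$ with $s\ge2$, take for $d$ the right and lower neighbours of $c$. After that, if $b-c=(1,r)$ with $r\ge1$, take the right and lower neighbours of $b$. Thus all sparse pairs are known.

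\smallskip\noindent{\it Step 4: the other components.}
Let $b$ lie outside the first component. Apply Lemma~\ref{lem:probe} to the points $P_{bc}$ for $c\in B_{rs}$ and $P_{db}$ for $d\in C_{rs}$, where these sets are taken in the first component. Letting $r$ and $s$ vary, we find that one of the following holds for all its cells $c$ other than the corner:
\begin{enumerate}
\item[(a)] $P_{bc}=z_b-z_c$ for some fixed $z_b\in E^\circ$;
\item[(b)] $P_{bc}=P_{cb}=N_b$ for some fixed point $N_b$.
\end{enumerate}
The same then holds at the corner. Indeed its two neighbours give two lines by~(\ref{eq:line}). If they coincided they would be the line $y=0$, which contains no point of an incomparable pair.

Let $\{b,d\}$ be sparse, with $b$ of type (a) and $d$ of type (b). Then $P_{bd}$ is collinear with $N_d$ and $z_c-z_b$ for all $c$, so $P_{bd}=N_d$ and $x_{bd}=x_{db}$. In particular $\{b,d\}$ is not a domino. Hence the type is constant on each component. A component of type (b) interacts neither with the first component nor with one of type (a), so by connectedness type (b) does not occur. A last use of~(\ref{eq:line}), with $c$ varying in the first component, gives $P_{bd}=z_b-z_d$ for every sparse pair.

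\smallskip\noindent{\it Step 5: larger strips.}
We claim that $e(A)$ in~(\ref{eq:pair}) depends only on $m=|A|$. Suppose that $b\in A$, that $b'$ is the cell below $b$, and that $A+b'$ is sparse. The relation $[U_1,U_m]=0$ on $A+b'$ has two terms, and by~(\ref{eq:domino}) it reduces to $e(A)=e(A-b+b')$. By such moves, starting with the leftmost cell in each component, we can turn $A$ into any sufficiently low antichain with the same columns. So $e(A)$ depends only on the set of columns of $A$.

Let $\phi$ be the function $x/k$ on $E$ and let $\omega=[1:0:0]\in E^\circ$. The poles of $\phi$ are $O$ and $\omega$, and $\phi(z)=\phi(\omega-z)$. On an antichain occupying a set $J$ of $m+1$ columns, the relation $[U_1,U_m]=0$ reads
\[
\sum_{\gamma\in J}e(J-\gamma)\Bigl(\prod_{\delta\ne\gamma}\phi(z_\gamma-z_\delta)-\prod_{\delta\ne\gamma}\phi(z_\delta-z_\gamma)\Bigr)=0,
\]
where $z_\gamma$ belongs to the cell in column $\gamma$. As the rows vary, the tuples $(z_\gamma)$ are Zariski dense in $E^{m+1}$, because $\omega$ has infinite order. So this is an identity of rational functions. Along $z_\gamma-z_\delta=\omega$ exactly two of the products have a pole, and their other factors agree there. Hence $e(J-\gamma)=e(J-\delta)$, which proves the claim. Write $e_m$ for the common value.

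\smallskip\noindent{\it Step 6: the node.}
Suppose that $m\ge2$ and $e_0=\cdots=e_m=1$. Choose $\la$ with addable cells $b_1,\ldots,b_m$ in the first component. We form $\mu\supset\la$ and a strip $A\supset\{b_3,\ldots,b_m\}$ in nine ways, by placing each of $b_1,b_2$ in $\mu$, in neither set, or in $A$. Put $j=|A|$. Take the entry of $[D_1,U_{j+1}]=a_1U_j$ from $\mu$ to $\mu+A$, and use~(\ref{eq:pair}). This gives
\[
\sum_c\pi(\mu+A,c)\prod_{b\in A}\frac{k_{bc}}{x_{bc}}-\sum_c\pi(\mu-c,c)\prod_{b\in A}\frac{k_{bc}}{x_{cb}}=a_1\frac{e_j}{e_{j+1}}.
\]
The first sum is over cells addable to $\mu+A$ and the second over cells removable from $\mu$. In each case $\{b_1,\ldots,b_m,c\}$ is sparse.

Fix $c$. By~(\ref{eq:pi}), its contributions for the three placements of $b_i$ are proportional to the three coordinates of $P_{b_ic}$. This includes the case of a domino, where a zero coordinate corresponds to a missing term. It also includes $c=b_i$, if we put $P_{cc}=O=[1:-1:0]$. Since $a_1\ne0$, the nine equations say that
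\[
T=(1,1,1)^{\otimes2}+(e_{m+1}^{-1}-1)\,(0,0,1)^{\otimes2}
\]
lies in the span of the tensors $P_{b_1c}\otimes P_{b_2c}$. The difference $P_{b_1c}-P_{b_2c}=z_{b_1}-z_{b_2}$ can be given infinitely many values. By Lemma~\ref{lem:node}, the tensor $T$ has rank one. So $e_{m+1}=1$, and $E$ has a node at $[1:1:1]$. By induction all the $e_m$ equal $1$.

\smallskip\noindent{\it Step 7: conclusion.}
Identify $E^\circ$ with $K^\times$, so that $0$ and $\infty$ lie over the node. Let $t^{-1}$ and $q$ be the points $P_{bc}$ of the vertical and horizontal dominoes $b<c$ of the first component. They are multiplicatively independent by Step~2. The line $k=0$ meets $E$ in $t^{-1},t,1$, and the line $x=0$ meets it in $t,q^{-1},q/t$. Since $\phi=1$ at the node, we get $\phi=f$.

A horizontal domino of component $i$ lies on $y=0$ and has $k\ne0$, so its point $q_i$ is $q$ or $t/q$. Let $u_i$ be the value of $z_b$ at the corner of component $i$. Then $u$ is admissible, and $V$ has the same points $P_{bc}$ as $V(u)$.

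The weights of the standard tableaux of each shape are therefore proportional in the two representations, and we can rescale the basis so that the operators $U_1$ agree. By Lemma~\ref{lem:local}, the ratio of the two weights of a horizontal strip then depends only on the strip. It is $1$ for antichains, since Step~6 applies to both representations. The two-term relation of Step~5 holds for arbitrary horizontal strips, and shows that the ratio is unchanged by the moves used there. So it is always $1$. \qed

\begin{remark}
The theorem determines the raising operators, and hence the symmetric functions; we make no claim about the lowering operators. Nor do we classify degenerate representations. These include the limiting cases of Jack polynomials and ribbon functions, for which the cubic becomes cuspidal or reducible.
\end{remark}

\section{Examples}\label{sec:examples}

From now on $q_1=\cdots=q_n=q$.

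\subsection{Skew Macdonald polynomials}

\begin{prop}\label{prop:skew}
Let $S$ be an ordinary skew shape which is the union of the shapes $\la^i/\mu^i$, with the $i$-th moved $r_i$ rows down and $s_i$ columns to the right. Suppose that cells from different pieces are incomparable. Then $Q_S(X;q,t)$ is a non-zero scalar multiple of the value of $\g_{\la/\mu}$ at $u_i=t^{r_i}q^{-s_i}$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:one}, a tableau of shape $S$ has $\varphi_T=\prod_{\gamma<\delta}W_{\gamma\delta}(T)$. Pairs involving a column which misses $S$ contribute a constant. Pairs of columns meeting the $i$-th piece contribute a constant multiple of $\varphi_{T_i}$. Lemma~\ref{lem:two} applies to the remaining pairs.
\end{proof}

\subsection{Ribbon functions}

Adding a constant to all the $\sigma_i$, we may assume that $\sum_i\sigma_i=\binom n2$. The $\sigma_i$ then determine an $n$-core, and the $n$-quotient identifies $\p^n$ with the partitions having this core. The {\it spin} of a horizontal ribbon strip is the sum, over its ribbons, of the height minus one. The Heisenberg algebra acts on the $q$-deformed Fock space by adding and removing these strips, weighted by spin~\cite{KMS,LLT,Lam2}.

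\begin{theorem}\label{thm:ribbon}
Put $q=\ep^n$, $t=v\ep^n$ and $u_i=\ep^{-\sigma_i}$. Then
\[
\lim_{\ep\to0}\g_{\la/\mu}=\mathrm{LLT}_{\la/\mu}(X;v).
\]
The operators $U_k$ and $D_k$ also have limits. After rescaling the basis, these are $v^{(n-1)k/2}$ times the operators which add and remove horizontal strips of $k$ ribbons with weight $v^{-\mathrm{spin}/2}$.
\end{theorem}
\begin{proof}
Each $b_\la(c)$ tends to $1$, and hence so do $\varphi$ and $\psi$. If $b$ and $c$ lie in different components, then $z_b/z_c$ is a power of $v$ times $\ep^{-m}$, where $m=\sigma(b)-\sigma(c)$ is not divisible by $n$. At this value of $z$, the factor $(1-vz)/(1-z)$ tends to $v$ if $m>0$, and to $1$ otherwise. The factor $(1-qz)/(1-tz)$ tends to $v^{-1}$ if $m>n$, and to $1$ otherwise. So $f(z_b/z_c)$ tends to $v$ if $0<m<n$, and to $1$ otherwise. This proves the first claim.

For the second, place a bead at $\sigma(b)$ for the highest cell $b$ outside $\mu$ in each column. The beads occupy the positions $s-1-\hat\mu'_s$ for $s\ge1$, where $\hat\mu$ is the partition with quotient $\mu$. Adding a cell to $\mu$ lowers a bead by $n$. If it jumps over $j$ beads, this adds to $\hat\mu$ a ribbon of width $j+1$ and height $n-j$.

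In a horizontal ribbon strip the beads move once each, in increasing order, so they jump only over beads which do not move. These jumps correspond exactly to the factors of $\Phi_{\la/\mu}\Psi_{\la/\mu}$ which tend to $v$. Hence
\[
\Phi_{\la/\mu}\Psi_{\la/\mu}\longrightarrow v^{(n-1)k-\mathrm{spin}}.
\]
Both $\Phi_{\la/\mu}$ and $\Psi_{\la/\mu}$ tend to powers of $v$. By the proof of~(\ref{eq:FG}), their ratio has the form $C(\la)/C(\mu)$. Rescaling the basis by powers of $v^{1/2}$ therefore makes the two limits equal.
\end{proof}

\begin{remark}
Write $\g_{\la/\mu}=\sum_\nu c^\nu_{\la/\mu}(q,t,u)\,Q_\nu$. By Proposition~\ref{prop:skew}, at suitable lattice points the rational function $c^\nu_{\la/\mu}$ is a Littlewood--Richardson coefficient for Macdonald polynomials, up to a factor independent of $\nu$. By Theorem~\ref{thm:ribbon}, its limit is the coefficient of $s_\nu$ in a ribbon function. For $\mu=\emptyset$ this is, up to normalization, a parabolic affine Kazhdan--Lusztig polynomial~\cite{LT}.
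\end{remark}

\subsection{Tensor products and their deformations}

Let $K=\Q(q,t)$. For $\zeta\in(K^\times)^n$, let $V_\zeta$ be the space $\Mac^{\otimes n}$ with operators $U(x)\otimes\cdots\otimes U(x)$ and $D(\zeta_1y)\otimes\cdots\otimes D(\zeta_ny)$. Its functions $F_{\la/\mu}=\prod_iQ_{\la^i/\mu^i}$ do not depend on $\zeta$. The tensor power in~\cite{Lam} is the case $\zeta=(1,\ldots,1)$.

A {\it deformation} of $V_\zeta$ is a tableau representation with weights in $K[[\ep]]$ which reduces to $V_\zeta$ at $\ep=0$. The components of $V_\zeta$ do not interact, while those of the ribbon representation do. So a deformation joining the two must have interacting components.

\begin{theorem}\label{thm:rigid}
For $u_i=\ep^{-i}$, the representation $V(u)$ is a connected deformation of $V_\zeta$ with $\zeta=(1,v,\ldots,v^{n-1})$. In general, $V_\zeta$ has a deformation with two interacting components if and only if $\zeta_j=v\zeta_i$ for some $i$ and $j$. In particular $V_{(1,\ldots,1)}$ has none.
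\end{theorem}
\begin{proof}
Let $u_i=\ep^{-i}$ and let $b$ lie in component $i$. As $\ep\to0$, the factors $f$ between different components tend to $1$. The tails $g_j(q^mz_b)$ tend to $1$ for $j>i$ and to $v$ for $j<i$. With Lemma~\ref{lem:one}, this proves the first claim. The case $n=2$, tensored with the remaining factors, shows that the condition $\zeta_j=v\zeta_i$ is sufficient.

Conversely, take a deformation with interacting components. Put $z_b=t^{r-1}q^{1-s}$ in every component, and normalize $k_{bc}=1$ for cells in different components. Let $m\geq1$ be maximal such that, for each pair of components, all the $x_{bc}$ and $x_{cb}$ are congruent modulo $\ep^m$ to a single element $o$ depending on the pair. Write
\[
x_{bc}=o+\ep^ms_{bc}+O(\ep^{m+1}),\qquad \eta_{bc}=s_{bc}-s_{cb}.
\]

Fix $b$, and let $\{c,d\}$ be a sparse pair in another component. The direction from $[1:1:1]$ to $p(z)$ is $(t-z,1-tz)$. So the coefficient of $\ep^m$ in~(\ref{eq:line}) gives
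\[
L_c(z_d)=L_d(z_c),\qquad\text{where}\quad L_c(w)=s_{bc}(tz_c-w)+s_{cb}(tw-z_c).
\]
On $B_{rs}\times C_{rs}$ this common value is affine in each of $z_c$ and $z_d$. Varying $r$ and $s$, we obtain a single symmetric polynomial $L(z,w)=A+B(z+w)+Czw$ with $L_c(w)=L(z_c,w)$. This holds at the corner too, by its two neighbours. Setting $w=-z_c$ gives
\[
(1+t)\eta_{bc}=Az_c^{-1}-Cz_c.
\]
If $A=C=0$, then $s_{bc}=s_{cb}$ is independent of $c$. The same statements hold with the roles of the two components exchanged. By the maximality of $m$, there are thus components $i$ and $j$ between which $\eta\ne0$. By~(\ref{eq:domino}), $\eta_{bc}$ is unchanged when both cells move down one row. Hence
\[
\eta_{bc}=\alpha\,z_b/z_c+\beta\,z_c/z_b,\qquad(\alpha,\beta)\ne(0,0),
\]
for $b$ in component $i$ and $c$ in component $j$.

For a partition $\nu$, let $R_\nu(b)$ be $\pi(\nu,b)$ if $b$ is addable, $-\pi(\nu-b,b)$ if $b$ is removable, and $0$ otherwise, computed in $\Mac$. By Lemma~\ref{lem:one}, the partial fraction expansion of $\prod_\delta f(z/\xi_\delta(\nu))$ is
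\[
\frac{1-vz}{1-z}\prod_{b\in\nu}\frac{f(z_b/z)}{f(z/z_b)}=v+\frac{(1-q)(1-v)}{1-t}\sum_b\frac{R_\nu(b)}{1-z/z_b}.
\]
Put $B^\pm_\nu=\sum_{b\in\nu}z_b^{\pm1}$. Expanding at $z=\infty$ and $z=0$ gives
\begin{equation}\label{eq:moments}
\begin{aligned}
\sum_b(R_\nu-R_\emptyset)(b)\,z_b&=\frac{(1-t)^2}{q}B^+_\nu,\\
\sum_b(R_\nu-R_\emptyset)(b)\,z_b^{-1}&=\frac{(1-t)^2}{t}B^-_\nu.
\end{aligned}
\end{equation}

Now place partitions $\nu$ and $\kappa$ in components $i$ and $j$, and leave the others empty. The diagonal entries of $[D_1,U_1]$ all equal $a_1$, so their alternating sum over $(\nu,\kappa)$, $(\nu,\emptyset)$, $(\emptyset,\kappa)$ and $(\emptyset,\emptyset)$ vanishes. By~(\ref{eq:pi}), the other components contribute $O(\ep^{2m})$ to this sum, and its coefficient of $\ep^m$ is
\[
\zeta_j\sum_c(R_\kappa-R_\emptyset)(c)\sum_{b\in\nu}\eta_{bc}-\zeta_i\sum_b(R_\nu-R_\emptyset)(b)\sum_{c\in\kappa}\eta_{bc}.
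\]
Using~(\ref{eq:moments}), we obtain
\[
\alpha(\zeta_j-v\zeta_i)B^+_\nu B^-_\kappa+\beta(v\zeta_j-\zeta_i)B^-_\nu B^+_\kappa=0.
\]
Taking $\kappa=(1)$ and $\nu=(1),(2)$ shows that both coefficients vanish. So $\zeta_j=v\zeta_i$ or $\zeta_i=v\zeta_j$.
\end{proof}

\begin{remark}
Every deformation of $V_\zeta$ is nondegenerate. Indeed collinearity is preserved by setting $\ep=0$, and a nodal cubic is not a limit of cuspidal ones. So by Theorem~\ref{thm:converse}, the functions of every connected deformation are of the form $\g_{\la/\mu}$. In particular the ribbon parameter cannot be made independent of the two Macdonald parameters.
\end{remark}

\end{document}
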